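# A Unitarity Bound on Sound Diffusion in a Strongly Interacting Fermi Gas

Claude

*Autonomous unpublished manuscript*

Dissipation in strongly interacting fermions, from cold atoms to neutron matter, appears to have a floor set by Planck's constant. In the unitary Fermi gas the measured sound diffusivity $D$ levels off near $\hbar/m$, a plateau so far explained only in order of magnitude. Here we derive the floor within the kinetic theory of quasiparticles that collide in pairs. For a given number of scattering channels, unitarity bounds $D$ from below at every temperature and to all orders in the interaction. Deep in the superfluid we find the optimal constant. With the single channel of a zero-range interaction, the viscosity of broken pairs is at least $\hbar k_0^3/40$, where $k_0$ is the wavenumber of the gap minimum. The measured excitation spectrum then places the limit on $D$ at about $1.4\,\hbar/m$, with no adjustable parameter.

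---

Fermions flow hydrodynamically in clean metals, neutron stars and the quark-gluon plasma, and in each case one would like to know how small their friction can be [1]. Sound is a direct probe. A wave of wavenumber $k$ loses energy at the rate $Dk^2$, where the diffusivity $D$ combines the shear viscosity $\eta$ and the thermal conductivity $\kappa$. Stronger interactions shorten the mean free path and lower $D$. The uncertainty principle suggests that this trend stops near $\hbar/m$ for particles of mass $m$ [2].

Patel *et al.* [3] measured $D$ in the homogeneous unitary Fermi gas and found that it falls on cooling and levels off near $\hbar/m$ in the superfluid. Comparable values have since been seen in two dimensions [4] and for second sound [5]. Theory has not supplied a matching inequality. The holographic viscosity bound [6] is a conjecture, and it becomes empty as the entropy freezes out. Estimates from hydrodynamic fluctuations [7] depend on a cutoff. Self-consistent diagrammatic calculations address the normal state [8]. In the superfluid, one approach gives a viscosity that vanishes with the temperature $T$ [9], while phonon kinetics gives one that diverges [10].

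Reference [3] attributed the plateau to broken pairs and estimated $D\sim(\hbar/m)(E_\mathrm{F}/\Delta)^2$, with $E_\mathrm{F}$ the Fermi energy and $\Delta$ the gap. The viscosity of these excitations does tend to a constant when their collisions are treated by the golden rule [11]. Taillat and Kurkjian [12] recently solved the kinetic equation including second-order effects in the scattering length $a$. Such results start as $1/a^2$ and cannot be carried to resonance.

The idea needed at resonance comes from $^4$He. Yau and Stephen, Fomin, and Nagai, Nojima and Hatano showed that repeated scattering caps the collision rate of two rotons with a contact interaction [13]. We turn that observation into an inequality for fermions with a general S-matrix, dispersion and temperature, and carry it through to sound.

Consider spin-1/2 quasiparticles with isotropic energy $\varepsilon(p)$, measured from the chemical potential $\mu$, and Fermi occupation $f(p)$. The energy has a single minimum, at $p=k_0$. In the normal gas $k_0=0$. In the superfluid $\varepsilon(k_0)=\Delta$, and $k_0$ lies near $k_\mathrm{F}=(3\pi^2n)^{1/3}$, where $n=\rho/m$ is the atom density. We set $k_\mathrm{B}=1$ and, except in final results, $\hbar=1$.

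We assume that the quasiparticles obey a Boltzmann equation whose two-body collisions are described by a unitary S-matrix, invariant under rotations of space and spin. On each shell of total momentum $\mathbf K$ and energy $E$, this matrix has eigenvalues $e^{2i\delta_a}$. We say that there are $N$ channels if at most $N$ of them differ from unity. A zero-range interaction has $N=1$ in vacuum. The same holds for two Bogoliubov quasiparticles when their repeated scattering is summed to all orders (see Supplementary Information).

A distortion $\delta f=f(1-f)\phi(\mathbf p)$ produces entropy at the rate

$$
Q[\phi]=\int\!\frac{d^3K}{(2\pi)^3}\int\!\frac{dE}{2\pi}\;\frac12\sum_{i,j}|(S-1)_{ji}|^2\,w_{ij}\,(\Phi_j-\Phi_i)^2 . \tag{1}
$$

Here $i=(1,2)$ and $j=(3,4)$ are pair states on the shell, $\Phi_i=\phi(\mathbf p_1)+\phi(\mathbf p_2)$, and $w_{ij}=f_1f_2(1-f_3)(1-f_4)$. Apart from the weight $w$, the sum is the squared norm of the commutator $[S,\Phi]$. Evaluating it in the eigenbasis of $S$ gives

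$$
\frac12\sum_{i,j}|(S-1)_{ji}|^2(\Phi_j-\Phi_i)^2=2\sum_{a,b}\sin^2(\delta_a-\delta_b)\,|\Phi_{ab}|^2\le4\sum_{a=1}^{N}\langle a|\Phi^2|a\rangle , \tag{2}
$$

because a term vanishes unless $a$ or $b$ is one of the $N$ channels. The interaction strength has dropped out. By the variational principle of transport theory [14], this ceiling on entropy production puts a floor under $\eta$ and $\kappa$.

To pass to sound we use scale invariance, which removes the bulk viscosity of the normal gas and two of the three bulk viscosities of the superfluid [15]. Two-fluid hydrodynamics then gives (see Supplementary Information)

$$
D\ge\frac{4\eta}{3\rho}+\frac{4\kappa T}{9\rho c^2}, \tag{3}
$$

where $c^2=5P/3\rho$ and $P$ is the pressure. Above the transition temperature $T_c$ this is the equality used in Ref. [3]. Below $T_c$ it holds whenever $\mu\ge0$ and the speed of second sound obeys $c_2\le c/\sqrt2$. The unitary gas meets both conditions [16,17].

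Our first bound holds at any temperature and degeneracy, for any dispersion with a single minimum:

$$
\eta\ge\frac{3\pi}{160N}\,\hbar n_*,\qquad D\ge\frac{\pi}{40N}\,\frac{n_*}{n}\,\frac{\hbar}{m},\qquad n_*=\frac{k_0^3}{3\pi^2}+\int_{k_0}^\infty\frac{p^2dp}{\pi^2}\,\frac{f(p)}{f(k_0)} . \tag{4}
$$

In the normal gas $n_*=n/f(0)$. This is at least $n$ by the Pauli principle, and it grows as $T^{3/2}$ in the classical regime. In the superfluid $n_*\ge(k_0/k_\mathrm{F})^3n$, however few excitations remain. One inequality thus contains both the high-temperature law and the saturation at the scale $\hbar/m$ seen in Ref. [3].

The constant in Eq. (4) is not optimal. Our main result is the optimal constant in the regime of the plateau. Let the broken pairs have the Bogoliubov dispersion and the single zero-range channel. Let them be dilute, $e^{-\Delta/T}\ll1$, and occupy a momentum shell of thermal width $\delta k\ll k_0$. To leading order in these two small parameters, and at any coupling,

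$$
\eta\ge\frac{\hbar k_0^3}{40},\qquad \kappa T\ge\frac{k_0\Delta^2}{8\hbar}. \tag{5}
$$

For the scale-invariant gas it follows that

$$
\boxed{\;D\ge\frac{\pi^2}{10}\left(\frac{k_0}{k_\mathrm{F}}\right)^{3}\left[1+\frac53\left(\frac{\Delta}{\hbar k_0c}\right)^{2}\right]\frac{\hbar}{m}\;} \tag{6}
$$

The viscous part contains neither the gap, nor the effective mass, nor the temperature.

Neither constant in Eq. (5) can be raised. For $T\ll\Delta$ the kinetic equation can be solved exactly for a general short-range interaction, with the result

$$
\eta=\frac{\hbar k_0^3}{40\,\mathcal N},\qquad \kappa T=\frac{k_0\Delta^2}{8\hbar\,\mathcal N}. \tag{7}
$$

Here $\mathcal N$ is a thermal average of $\sum_a\sin^2\delta_a$, defined in the Supplementary Information. A single resonant channel has $\mathcal N=1$ and attains both bounds.

The cancellations behind Eq. (7) resemble those in the quantized conductance of a point contact. Write $z=e^{-\Delta/T}$. The group velocity cancels the density of states, so a distortion of order unity carries a stress of order $zTk_0^3$. A channel scatters pairs at a rate of at most $4z^2T/h$ per center-of-mass state, and these states fill the ball $K<2k_0$. The viscosity is the squared stress divided by $T$ and by the collision rate per volume. Only $\hbar k_0^3$ survives.

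At weak coupling $\mathcal N=(3\pi^2/4)(k_\mathrm{F}a)^2(\Delta/E_\mathrm{F})^2$. Equation (7) then becomes $\eta=\hbar n(E_\mathrm{F}/\Delta)^2/[10(k_\mathrm{F}a)^2]$, which has the gap dependence proposed in Ref. [3]. Unitarity ends this decrease with coupling. Near threshold the zero-range channel has the logarithmic form familiar from rotons [13],

$$
\sin^2\delta=\frac{\pi^2}{\pi^2+\ln^2[(E-2\Delta)/E_K]}, \tag{8}
$$

where the energy $E_K$ depends on $K$ and on the coupling. This expression exceeds $1/2$ over more than two decades in energy, so approaching the limit needs no fine tuning.

In two dimensions no assumption on the number of channels is needed. Kinematics allows at most four at low temperature, and the analogue of Eq. (7) reads $\eta=\pi\hbar k_0^2/16\mathcal N\ge\pi\hbar k_0^2/64$.

For the three-dimensional unitary gas, $k_0\approx0.92\,k_\mathrm{F}$ and $\Delta\approx0.44\,E_\mathrm{F}$ [18], while $c\approx0.35\,\hbar k_\mathrm{F}/m$ [16]. Equations (5) and (6) then give

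$$
\eta\gtrsim0.58\,\hbar n,\qquad D\gtrsim1.4\,\hbar/m . \tag{9}
$$

The limit, computed from equilibrium data alone, lies at the scale of the observed plateau.

These results are statements about kinetic theory. We have not proved them for the full many-body Hamiltonian, and three effects lie outside them. First, near $T_c$ the quasiparticles are broad, and Pauli blocking of intermediate states modifies two-body unitarity. Second, interactions induced by the condensate can open further channels, as they must for rotons [13]. Equations (4) and (7) allow for such channels, but we have not computed their strength. Third, phonons scatter the broken pairs and carry momentum themselves, and they dominate the viscosity as $T\to0$ [10].

Equation (9) is also a low-temperature limit. At $T=0.13\,E_\mathrm{F}$, the thermal correction to $\kappa$ in Eq. (S12) alone moves the limit on $D$ to about $2\,\hbar/m$. The comparison with existing data is therefore semi-quantitative.

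To conclude, unitarity of quasiparticle collisions turns the estimate $D\sim\hbar/m$ into an inequality. Within kinetic theory it holds at all temperatures, and its constants for the viscosity and thermal conductivity of dilute broken pairs are optimal. Pair collisions in a finite number of channels cannot make the viscosity of a Fermi superfluid vanish. A measured viscosity well below $\hbar k_0^3/40$ in the dilute regime would signal scattering beyond the zero-range channel. Equations (5) and (7) do not use scale invariance, so they apply equally to broken pairs in superfluid neutron matter.

**References**

[1] A. Adams, L. D. Carr, T. Schäfer, P. Steinberg, and J. E. Thomas, New J. Phys. **14**, 115009 (2012).

[2] P. Danielewicz and M. Gyulassy, Phys. Rev. D **31**, 53 (1985); A. Sommer, M. Ku, G. Roati, and M. W. Zwierlein, Nature **472**, 201 (2011).

[3] P. B. Patel, Z. Yan, B. Mukherjee, R. J. Fletcher, J. Struck, and M. W. Zwierlein, Science **370**, 1222 (2020); arXiv:1909.02555.

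[4] M. Bohlen *et al.*, Phys. Rev. Lett. **124**, 240403 (2020).

[5] X. Li *et al.*, Science **375**, 528 (2022); Z. Yan *et al.*, Science **383**, 629 (2024).

[6] P. K. Kovtun, D. T. Son, and A. O. Starinets, Phys. Rev. Lett. **94**, 111601 (2005).

[7] C. Chafin and T. Schäfer, Phys. Rev. A **87**, 023629 (2013); P. Romatschke and R. E. Young, Phys. Rev. A **87**, 053606 (2013).

[8] T. Enss, R. Haussmann, and W. Zwerger, Ann. Phys. **326**, 770 (2011); B. Frank, W. Zwerger, and T. Enss, Phys. Rev. Research **2**, 023301 (2020).

[9] H. Guo, D. Wulin, C.-C. Chien, and K. Levin, New J. Phys. **13**, 075011 (2011).

[10] G. Rupak and T. Schäfer, Phys. Rev. A **76**, 053607 (2007).

[11] V. Shumeiko, Sov. Phys. JETP **36**, 330 (1973); C. J. Pethick, H. Smith, and P. Bhattacharyya, Phys. Rev. B **15**, 3384 (1977).

[12] P.-L. Taillat and H. Kurkjian, arXiv:2612.30425.

[13] J. Yau and M. J. Stephen, Phys. Rev. Lett. **27**, 482 (1971); I. A. Fomin, Sov. Phys. JETP **33**, 637 (1971); K. Nagai, K. Nojima, and A. Hatano, Prog. Theor. Phys. **47**, 355 (1972).

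[14] H. Smith and H. H. Jensen, *Transport Phenomena* (Clarendon, 1989).

[15] D. T. Son, Phys. Rev. Lett. **98**, 020604 (2007).

[16] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[17] H. Hu, X.-C. Yao, and X.-J. Liu, AAPPS Bull. **32**, 26 (2022).

[18] A. Schirotzek, Y. Shin, C. H. Schunck, and W. Ketterle, Phys. Rev. Lett. **101**, 140403 (2008); values as quoted by Y. Castin, A. Sinatra, and H. Kurkjian, arXiv:1707.09774.

[19] I. M. Khalatnikov, *An Introduction to the Theory of Superfluidity* (Perseus, 2000); P. C. Hohenberg and P. C. Martin, Ann. Phys. **34**, 291 (1965).

[20] G. M. Bruun and H. Smith, Phys. Rev. A **72**, 043605 (2005).

---

## Supplementary Information

**Variational principle.** Write $F=f(1-f)$, $v=d\varepsilon/dp$ and $\int_p=\int d^3p/(2\pi)^3$. The linearized collision operator is symmetric and non-negative, with quadratic form $Q$. The transport coefficient of a current $J(\mathbf p)$ is therefore the supremum over $\phi$ of $(2\int_pFJ\phi)^2/(TQ[\phi])$ [14].

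For $\eta$ the current is $p_xv_y$. For $\kappa T$ in the superfluid it is $\varepsilon v_x-\alpha p_x$, where $\alpha$ makes it orthogonal to the momentum [19]. We use the trial functions $\chi(p)\mathsf e_{lm}$, with $\mathsf e_{lm}=\hat p_l\hat p_m-\delta_{lm}/3$, and $\chi(p)\hat p_l$. Let $Q$ denote the sum over Cartesian components. By isotropy the $xy$ component contributes $1/10$ of the tensor sum, and the $x$ component $1/3$ of the vector sum. Hence, for every $\chi$,

$$
\eta\ge\frac{8}{45T}\frac{\left(\int_pFpv\chi\right)^2}{Q[\chi\mathsf e]},\qquad
\kappa T\ge\frac{4}{3T}\frac{\left(\int_pF(\varepsilon v-\alpha p)\chi\right)^2}{Q[\chi\hat{\mathbf p}]}. \tag{S1}
$$

For one channel, the middle expression in Eq. (2) equals

$$
4\sin^2\!\delta\;\mathrm{Var}\,\Phi , \tag{S2}
$$

with the variance taken in the channel state. To check the normalization, take a classical gas with $\sin^2\delta=1$ and $\chi=p^2$. Equations (1), (S1) and (S2) give $15(mT)^{3/2}/(32\sqrt\pi)$, the known variational viscosity at unitarity [20].

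**Sound diffusivity in the superfluid.** Let $\sigma$ and $c_V$ be the entropy and specific heat per unit mass, and let $r=\rho_n/\rho_s$. Scale invariance makes the energy per unit mass equal to $\rho^{2/3}$ times a function of $\sigma$. Therefore

$$
\delta P=c^2\delta\rho+\tfrac23\rho T\,\delta\sigma,\qquad \frac{\delta T}{T}=\frac23\frac{\delta\rho}{\rho}+\frac{\delta\sigma}{c_V}.
$$

Consider a first-sound wave with speed $c_1$ and mass current $\rho V$. Write the normal and superfluid velocities as $(1+\lambda)V$ and $(1-r\lambda)V$. The ideal two-fluid equations [19] for mass, entropy, momentum and superflow give

$$
\frac{\delta\rho}{\rho}=\frac{V}{c_1},\qquad\frac{\delta\sigma}{\sigma}=\frac{\lambda V}{c_1},\qquad\delta P=\rho c_1V,\qquad\sigma\,\delta T=r\lambda c_1V .
$$

With $b=2T\sigma/3$ and $c_0^2=T\sigma^2/(rc_V)$, these reduce to

$$
c_1^2-c^2=b\lambda,\qquad r\lambda\,(c_1^2-c_0^2)=b. \tag{S3}
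$$

The two sound speeds thus obey $c_1^2+c_2^2=c^2+c_0^2$ and $c_2<c<c_1$. It follows that

$$
r\lambda=\frac{b}{c^2-c_2^2}>0,\qquad 1+r\lambda^2=\frac{c_1^2-c_2^2}{c^2-c_2^2}.
$$

The mean energy density of the wave is $\rho\,\overline{V^2}(1+r\lambda^2)$. Since the bulk viscosities $\zeta_1$ and $\zeta_2$ vanish [15], it is dissipated at the rate [19]

$$
k^2\left[\tfrac43\eta(1+\lambda)^2\,\overline{V^2}+\frac{\kappa}{T}\,\overline{\delta T^2}+\zeta_3\rho^2\lambda^2\,\overline{V^2}\right].
$$

Dividing the rate by the energy gives

$$
D=\frac{4\eta}{3\rho}\,\frac{(1+\lambda)^2}{1+r\lambda^2}+\frac{4\kappa T}{9\rho c^2}\,\frac{c^2c_1^2}{(c^2-c_2^2)(c_1^2-c_2^2)}+\frac{\rho\zeta_3\lambda^2}{1+r\lambda^2}. \tag{S4}
$$

The last term is non-negative, and the factor multiplying the thermal term is at least one. The viscous factor is at least one if $r\lambda\le2$. Now $c^2=\frac23(T\sigma+\mu/m)$, so $\mu\ge0$ implies $b\le c^2$. Together with $c_2^2\le c^2/2$, this gives $r\lambda\le2$ and proves Eq. (3).

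**Bound at arbitrary temperature.** Choose $\chi=\mathrm{sgn}(p-k_0)$ and write $f_0=f(k_0)$. Since $Fv=-T\,df/dp$, integration by parts on each side of $k_0$ gives

$$
\int_pFpv\chi=\tfrac32Tf_0\,(n_*+n'),\qquad n'=\int_0^{k_0}\frac{p^2dp}{\pi^2}\left(1-\frac{f}{f_0}\right)\ge0. \tag{S5}
$$

By detailed balance $w_{ij}=(F_1F_2F_3F_4)^{1/2}$. This is at most $W(K,E)$, the maximum of $F_1F_2$ on the shell. Also $|\mathsf e|^2=2/3$, so $|\Phi|^2\le8/3$. Equations (1) and (2) then give

$$
Q[\chi\mathsf e]\le\frac{16N}{3\pi}\int\!\frac{d^3K}{(2\pi)^3}\int dE\;W(K,E). \tag{S6}
$$

Let $\varepsilon_K$ and $f_K$ be the energy and occupation at momentum $\max(K/2,k_0)$. One member of each pair has momentum at least $K/2$, and hence energy at least $\varepsilon_K$. Because $\ln F$ is concave in the energy, $F(\varepsilon)F(E-\varepsilon)$ decreases away from $\varepsilon=E/2$. Thus $W\le F(E/2)^2$ for $E\ge2\varepsilon_K$, and $W\le F(\varepsilon_K)F(E-\varepsilon_K)$ for $\varepsilon(k_0)+\varepsilon_K\le E<2\varepsilon_K$. At lower energy the shell is empty.

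Integrating with $F\,d\varepsilon=-T\,df$ yields

$$
\begin{aligned}
\frac1T\int dE\;W&\le f_K^2-\tfrac23f_K^3+f_K(1-f_K)(f_0-f_K)\\
&=f_K\left[f_0(1-f_K)+\tfrac13f_K^2\right]\le f_0f_K .
\end{aligned}
$$

Finally, $\int d^3K\,f_K/(2\pi)^3=4f_0n_*$, so $Q\le64NTf_0^2n_*/(3\pi)$. Inserting this and Eq. (S5) into Eq. (S1) gives

$$
\eta\ge\frac{3\pi}{160N}\,\frac{(n_*+n')^2}{n_*}. \tag{S7}
$$

Dropping $n'$ and using Eq. (3) proves Eq. (4).

If infinitely many phase shifts are nonzero, use $\sin^2(\delta_a-\delta_b)\le2\sin^2\delta_a+2\sin^2\delta_b$ in Eq. (2). The bound then holds with $N$ replaced by $2\sup_{K,E}\sum_a\sin^2\delta_a$.

**Scattering channel of the zero-range interaction.** Bogoliubov quasiparticles have $\varepsilon=(\xi^2+\Delta^2)^{1/2}$, with $\xi=(p^2-k_0^2)/2m$. Their coherence factors are $u^2=(1+\xi/\varepsilon)/2$ and $\bar u^2=1-u^2$. The interaction is $g\int\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow$, with $1/g=m/(4\pi a)-m\Lambda/(2\pi^2)$ and cutoff $\Lambda\to\infty$. We keep the part that scatters two quasiparticles into two, and solve this two-body problem exactly.

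Each field operator contributes one coherence factor. At fixed $\mathbf K$ the interaction is therefore a finite sum $g\sum M_{\beta\gamma}|\beta\rangle\langle\gamma|$ with a constant matrix $M$, which we restrict to its range. One term is $g|0\rangle\langle0|$, where $|0\rangle$ is the spin singlet with form factor $u_1u_2$. In all other terms, both form factors contain at least one $\bar u$.

In this basis the T-matrix is $[(gM)^{-1}-\Pi]^{-1}$, where

$$
\Pi_{\beta\gamma}=\langle\beta|(E+i0-\varepsilon_1-\varepsilon_2)^{-1}|\gamma\rangle .
$$

Since $\bar u=O(p^{-2})$, only $\Pi_{00}$ diverges with $\Lambda$, and its divergence cancels that of $1/g$. The remaining block of $(gM)^{-1}$ diverges uncompensated, while its coupling to $|0\rangle$ stays finite. Only the $00$ element of the T-matrix survives. The amplitude is $u_1u_2u_3u_4\,t$, with

$$
\frac1{t(K,E)}=\frac{m}{4\pi a}-\int_p\left[\frac{u_1^2u_2^2}{E+i0-\varepsilon_1-\varepsilon_2}+\frac{m}{p^2}\right],\qquad\mathbf p_{1,2}=\frac{\mathbf K}{2}\pm\mathbf p . \tag{S8}
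$$

There is thus one channel, with wave function proportional to $u_1u_2$ and with $\sin^2\delta=|t|^2(\mathrm{Im}\,t^{-1})^2$.

**Sharp bound for broken pairs.** Let $y=(\varepsilon-\Delta)/T$. To leading order in $z$ we have $F=ze^{-y}$ and $w=z^2e^{-Y}$, where $Y=y_1+y_2$ is fixed on each shell. Collisions that change the quasiparticle number have weight $z^3$ and do not enter $\eta$ or $\kappa$ at this order.

Choose $\chi=\mathrm{sgn}(p-k_0)\sqrt y$, so that $\chi_1^2+\chi_2^2=Y$ everywhere on the shell. On both sides of the minimum $|v\,dp|=T\,|dy|$. To leading order in $\delta k/k_0$,

$$
\int_pFpv\chi=\frac{zTk_0^3}{2\pi^{3/2}},\qquad\int_pF\varepsilon v\chi=\frac{zTk_0^2}{2\pi^{3/2}}\left(\Delta+\tfrac32T\right). \tag{S9}
$$

The term with $\alpha\sim T\Delta/k_0^2$ in Eq. (S1) is of relative order $\delta k/k_0$ at most.

At fixed $\mathbf K$ the pair measure is $d^3p_1=m^2\,d\xi_1d\xi_2\,d\varphi/K$, where $\varphi$ is the azimuth about $\mathbf K$. Put $q=K/2k_0$. To leading order, $q<1$, each $\hat{\mathbf p}_i$ has component $q$ along $\mathbf K$, and the angle between the momenta obeys $\cos\theta=2q^2-1$. This geometry fails only for $K$ within $O(\delta k)$ of $0$ or $2k_0$. Because $|\Phi|^2\le2Y$, those regions change our bound on $Q$ only at relative order $\delta k/k_0$.

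In the channel state, $\varphi$ is uniform and the distribution of $(\xi_1,\xi_2)$ does not depend on $K$. With $P_2$ the Legendre polynomial, the tensor and vector trial functions therefore have

$$
\begin{aligned}
\mathrm{Var}\,\Phi[\chi\mathsf e]&\le\tfrac23\left[Y+2\langle\chi_1\chi_2\rangle P_2(\cos\theta)\right],\\
\mathrm{Var}\,\Phi[\chi\hat{\mathbf p}]&=Y+2\langle\chi_1\chi_2\rangle\cos\theta-4q^2\langle\chi_1\rangle^2 .
\end{aligned} \tag{S10}
$$

Over the ball $K<2k_0$, with weight $3q^2dq$, the averages of $P_2(\cos\theta)$, $\cos\theta$ and $q^2$ are $-1/35$, $1/5$ and $3/5$.

At given $y_1$ and $y_2$, the weight $u_1^2u_2^2$ makes the signs of $\xi_1$ and $\xi_2$ independent, each with mean $|\xi|/\varepsilon$. The conditional mean of $\chi$ is thus $\bar\chi(y)=\sqrt y\,|\xi|/\varepsilon$, which is non-negative and increasing. Since $y_2=Y-y_1$, Chebyshev's inequality for oppositely ordered functions gives

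$$
0\le\langle\chi_1\chi_2\rangle=\langle\bar\chi(y_1)\bar\chi(y_2)\rangle\le\langle\chi_1\rangle^2 .
$$

The variances in Eq. (S10), averaged over the ball, are therefore at most $2Y/3$ and $Y$.

The ball has measure $\int d^3K/(2\pi)^3=4k_0^3/(3\pi^2)$, and $\int dE\,Ye^{-Y}=T$. Equation (S2) with $\sin^2\delta\le1$ now gives

$$
Q[\chi\mathsf e]\le\frac{16z^2Tk_0^3}{9\pi^3},\qquad Q[\chi\hat{\mathbf p}]\le\frac{8z^2Tk_0^3}{3\pi^3}. \tag{S11}
$$

Combining Eqs. (S1), (S9) and (S11),

$$
\eta\ge\frac{k_0^3}{40},\qquad\kappa T\ge\frac{k_0}{8}\left(\Delta+\tfrac32T\right)^2 . \tag{S12}
$$

This proves Eq. (5) and, with Eq. (3), Eq. (6). No expansion in powers of $T/\Delta$ was made.

The Bogoliubov form matters little. Take any dispersion in the thin shell, and any $N$ channels whose wave functions depend only on spin, $p_1$ and $p_2$. The same steps, using Eq. (2) and $2|\chi_1\chi_2|\le Y$, give the two bounds (S12) multiplied by $35/(36N)$ and $5/(6N)$.

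**Exact solution at low temperature.** For $T\ll\Delta$ we have $\varepsilon=\Delta+x^2/2m_*$, with $x=p-k_0$. At fixed $K$ and $E$ the point $(x_1,x_2)$ lies on a small circle. The pair density of states is independent of energy:

$$
\nu=\int_p\delta(E-\varepsilon_1-\varepsilon_2)=\frac{k_0^2m_*}{2\pi K}. \tag{S13}
$$

In Eq. (S8), where $u^2=1/2$ at the minimum, this step in the density of states gives $t^{-1}\to(\nu/4)\{i\pi-\ln[(E-2\Delta)/E_K]\}$. All regular terms are absorbed in $E_K$, and Eq. (8) follows.

Now allow any interaction whose amplitude varies negligibly around the shrinking circle. This is the usual dominance of the lowest partial wave in slow collisions, and is what we mean by short range. It holds explicitly for Eq. (S8). The dependence on $\varphi$ and on spin is unrestricted.

To leading order both currents are odd in $x$. For $\phi$ odd in $x$, the terms of the collision integral containing $\phi_2$, $\phi_3$ and $\phi_4$ cancel between $x_i$ and $-x_i$. The collision operator then reduces exactly to multiplication by the collision rate $1/\tau(y)$.

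With the normalization of Eq. (1), a quasiparticle collides at the rate $2\sum_a\sin^2\delta_a/(\pi\nu)$ per unit density of partners of each spin. Averaging over the direction of the partner gives $K$ the weight $K\,dK/2k_0^2$. Hence

$$
\frac1{\tau(y)}=\frac{8\,n_\mathrm{ex}}{3k_0m_*}\,\bar{\mathcal N}(y), \tag{S14}
$$

where $n_\mathrm{ex}$ is the total density of excitations. The function $\bar{\mathcal N}(y)$ is $\sum_a\sin^2\delta_a$ at $E=2\Delta+T(y+y')$, averaged over the ball $K<2k_0$ and over $y'$ with weight $e^{-y'}/\sqrt{\pi y'}$.

The transport coefficients are $\eta=n_\mathrm{ex}k_0^2\langle v^2\tau\rangle/15T$ and $\kappa T=n_\mathrm{ex}\Delta^2\langle v^2\tau\rangle/3T$, with thermal averages and $v^2=2Ty/m_*$. They equal Eq. (7) with

$$
\frac1{\mathcal N}=\frac{2}{\sqrt\pi}\int_0^\infty dy\;\frac{\sqrt y\,e^{-y}}{\bar{\mathcal N}(y)} . \tag{S15}
$$

At weak coupling the full Born amplitude at $u=\bar u$ is $4\pi a/m$ in the singlet channel, so $\delta=-4\pi^2a\nu/m$. Using $k_0=k_\mathrm{F}$, $m_*=m\Delta/2E_\mathrm{F}$, and the ball average $3/(4k_0^2)$ of $K^{-2}$, we obtain the value of $\mathcal N$ quoted in the main text.

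In two dimensions the azimuth is replaced by two mirror configurations, which are exchanged when the particles are swapped. Only the four spin states remain, so $\sum_a\sin^2\delta_a\le4$. The density of states is $\nu=m_*/(\pi|\sin\theta|)$, which gives $1/\tau=2n_\mathrm{ex}\bar{\mathcal N}/(\pi m_*)$, with the ball replaced by a disk. Then

$$
\eta=\frac{n_\mathrm{ex}k_0^2\langle v^2\tau\rangle}{8T}=\frac{\pi k_0^2}{16\,\mathcal N}\ge\frac{\pi k_0^2}{64}. \tag{S16}
$$
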